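\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bbe}{{\bf e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{\bf Supersymmetric AdS Horizons\\ with General Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supersymmetric black rings are known not to exist in minimal five-dimensional gauged supergravity. We determine the topology of horizons preserving a complex supercharge in every two-derivative $N=2$, $D=5$ gauged supergravity, with arbitrary vector, tensor and hypermultiplets. Only the gravitino equation is used, and no rotational symmetry is assumed. If the superpotential has no zero on the horizon, the horizon section is a Seifert manifold. If also the supersymmetric Killing vector is timelike just outside the horizon, its Euler number is non-zero, which excludes black rings and black tori. For asymptotically globally $AdS_5$ solutions with timelike exterior, we show further that each horizon is a rational homology sphere, and that it is $S^3$ when the exterior has no non-trivial one- or two-cycles.
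\end{abstract}

\section{Introduction}

Supersymmetry is one of the few tools with which black holes can be classified in more than four dimensions. In five-dimensional ungauged supergravity it allows horizons of topology $S^1\times S^2$ \cite{ring} as well as $S^3$. The known supersymmetric black holes in global $AdS_5$ \cite{GR1,GR2,CCLP,KLR1} are all spherical, and it is a long-standing question whether they have to be. We shall study this question in $N=2$, $D=5$ gauged supergravity with the most general matter couplings.

In the minimal theory, near-horizon geometries with two rotational symmetries were classified in \cite{KLR2}. Grover, Gutowski and Sabra \cite{GGS} removed the symmetry assumption by using the supersymmetry enhancement proved in \cite{GGPS}, and concluded that there are no supersymmetric black rings. Besides spherical horizons, their list contains compact quotients of Nil, $\widetilde{SL}(2,\bR)$ and $\bR\times H^2$. They left the non-minimal theories open.

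With abelian vector multiplets, Kunduri and Lucietti \cite{KL} found regular $S^1\times S^2$ and $T^3$ horizons, so a near-horizon argument alone cannot exclude rings. Recently Kayani \cite{Kay} showed that two rotational symmetries are automatic in these theories when the superpotential has no zeros. He excluded rings with varying scalars and $\Delta\not\equiv0$, where $\Delta$ is the function in (\ref{metric}). Rings with constant scalars, and the topology of horizons with varying scalars and $\Delta\equiv 0$, remained undecided. Uniqueness theorems for the full solution \cite{LO,LNO1,LNO2,Ov} assume $SU(2)$ or toric symmetry, and a Killing vector which is timelike outside the horizon. We know of no corresponding classification with hypermultiplets or non-abelian gaugings.

The analysis given here differs from these in that it uses neither the field equations, nor the gaugino and hyperino equations, nor supersymmetry enhancement. It therefore applies to all the two-derivative theories of \cite{CD,Berg}, whatever the scalar manifold and gauge group. We call a solution supersymmetric if it preserves one complex supercharge, that is, two real supercharges with the same Killing vector $V$ (see Appendix A). This is the minimal amount in the theories of \cite{GGS,KL,Kay}. All fields are smooth up to the horizon, and $\cS$ denotes a compact connected cross-section of a horizon component.

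The matter enters our results only through the superpotential $W$. We have $W=3/\ell$ in the minimal theory and $W=g(X^1+X^2+X^3)$ in the STU model. In the truncation of $SO(6)$ gauged supergravity with charged hyperscalars of \cite{LLPV}, $W=g\sum_IX^I\cosh\varphi_I$. In each of these, $W>0$ everywhere. We shall prove the following.

\begin{itemize}
\item[(I)] On $\cS$, the function $\Delta$ vanishes either nowhere or identically. If it vanishes nowhere, $\cS$ is a Seifert manifold with non-zero Euler number and $b_1(\cS)$ is even. If it vanishes identically and $W$ has no zero on $\cS$, then $\cS$ is a Seifert manifold with zero Euler number.

\item[(II)] If $W$ has no zero on $\cS$ and $V$ is timelike just outside the horizon, then $\Delta\neq0$. In particular $\cS$ is not $S^1\times S^2$, $T^3$, or the product of a circle with any other closed surface.

\item[(III)] Suppose that the solution is asymptotically globally $AdS_5$ in the sense of Section 4.2, that $V$ is timelike throughout the exterior, and that $W$ has no zero on the horizon. Then every horizon component is a rational homology sphere. If the exterior has $H_1=H_2=0$ over $\bZ$, every component is $S^3$.
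\end{itemize}

Statement (I) extends the topological part of the classification in \cite{GGS} to all matter couplings. Statement (II) applies in particular to both branches left open in \cite{Kay}. Statement (III) appears to be new even in the minimal theory, where it excludes all Nil and $\widetilde{SL}(2,\bR)$ horizons with $b_1>0$.

The paper is arranged as follows. Section 2 collects the conditions which the gravitino equation imposes at and near the horizon. In Section 3 we prove (I), and in Section 4 we prove (II) and (III). The Killing spinor equations are treated in Appendix A and their integrability conditions in Appendix B. Appendix C constructs a symplectic filling of the horizon which is needed for (III).

\section{The Supersymmetric Horizon}

The Killing vector satisfies $V^2=-f^2$, where $f$ is the scalar spinor bilinear. As $V$ is causal and tangent to the horizon, it is null there. In Gaussian null coordinates with $V=\partial_v$,
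\begin{equation}\label{metric}
ds^2=-r^2\Delta^2dv^2+2dv\,(dr+rh)+ds^2_{\cS}\ ,\qquad f=r\Delta\ ,
\end{equation}
and the exterior is $r>0$. We do not take the near-horizon limit, so $\Delta$, $h$ and $ds^2_\cS$ depend on $r$. Unless stated otherwise, in Sections 2--4 these symbols and $W$ denote the values at $r=0$.

The spinor defines an orthonormal coframe $Z^1,Z^2,Z^3$ on $\cS$, with Hodge dual $\star$. We set $Z=Z^1$ and $\zeta=Z^2+iZ^3$, and identify vectors with 1-forms. The form $Z$ is globally defined, while $\zeta$ is charged under a $U(1)$ connection $\cA$. It is shown in Appendix B that
\begin{align}
dZ&=h\wedge Z-\Delta\star Z\ ,\label{dZ}\\
d\zeta&=(h+WZ-i\cA)\wedge\zeta-\Delta\star\zeta\ ,\label{dzeta}\\
\star dh&=d\Delta+\Delta(h+2WZ)\ .\label{dh}
\end{align}
For vector multiplets these equations are in \cite{KL}. Since $\star\zeta=iZ\wedge\zeta$, (\ref{dzeta}) implies
\begin{equation}\label{expand}
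\zeta\wedge d\zeta=0\ ,\qquad \cL_Z(\zeta\bar\zeta)=2(h\cdot Z+W)\,\zeta\bar\zeta\ ,\qquad \nabla\cdot Z=2(h\cdot Z+W)\ .
\end{equation}
The equations are unchanged if $Z$, $Z^3$, $\cA$ and $W$ all change sign. So if $W$ has no zero on $\cS$, we may take $W>0$.

We also need one equation away from the horizon. Appendix B shows that on a collar $0\le r\le\varepsilon$ the function $f$ satisfies
\begin{equation}\label{Lf}
Lf=0\ ,\qquad L=\sum_{i=1}^3X_iX_i+\sum_{i=1}^3b_iX_i+c\ ,
\end{equation}
in terms of smooth local vector fields $X_i$ and smooth functions $b_i,c$. For every real $s$ and every smooth function $\psi$ on $\cS$,
\begin{equation}\label{indicial}
L(r^s\psi)=r^s\big(L_s\psi+O(r)\big)\ ,
\end{equation}
where
\begin{equation}\label{Ls}
L_s\psi=\big(\nabla-(s-1)h\big)\cdot\big(\nabla\psi+(2-s)\psi h+2W\psi Z\big)\ .
\end{equation}

By the Krein--Rutman theorem, $L_s$ has a simple real eigenvalue $\Lambda(s)$ with a smooth positive eigenfunction $\psi_s$. As $L_1\psi$ is a divergence, $\Lambda(1)=0$. The divergence of (\ref{dh}) is $L_1\Delta=0$, so $\Delta$ is a constant multiple of $\psi_1$. Hence $\Delta$ vanishes nowhere or identically. This dichotomy was obtained in more restricted theories in \cite{KLR2,KL,Kay}.

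\section{Analysis of Supersymmetry}

By (\ref{expand}), the flow of $Z$ preserves a conformal structure and an orientation transverse to itself. It is therefore a transversely holomorphic flow, a structure familiar from rigid supersymmetry in three dimensions \cite{CDFK}. Brunella and Ghys \cite{Br,Gh} proved that the oriented foliation defined by such a flow on a closed connected 3-manifold is isomorphic to one of the following:
\begin{itemize}
\item[(i)] a Seifert fibration over an oriented orbifold;
\item[(ii)] a linear flow on $T^3$;
\item[(iii)] the flow along an eigendirection in the fibres of a $T^2$ bundle over $S^1$ with hyperbolic monodromy;
\item[(iv)] the suspension of a M\"obius transformation, on $S^1\times S^2$;
\item[(v)] the foliation of $S^1\times S^2$ obtained from the lines $w={\rm const}$ in $(\bC\times\bR)\setminus\{0\}$ by identifying $(w,t)\sim(\lambda w,2t)$, with $|\lambda|>1$;
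\item[(vi)] a Poincar\'e flow on $S^3$ or on a finite quotient of $S^3$.
\end{itemize}
About case (vi) we shall need only that $\pi_1(\cS)$ is finite. We treat $\Delta\ne0$ and $\Delta\equiv0$ in turn.

\subsection{Solutions with $\Delta\neq0$}

On $B_0=\bR_+\times\cS$, with $r$ the coordinate on $\bR_+$, define
\begin{equation}
\sigma=d\log r+h-i\Delta Z\ .
\end{equation}
Since $\Delta\neq0$, we can take $\sigma$ and $\zeta$ as the $(1,0)$-forms of an almost complex structure $I$. From (\ref{dh}) we have $dh\wedge\zeta=i(d\Delta+\Delta h)\wedge Z\wedge\zeta$, and with (\ref{dZ}) this gives
\begin{equation}\label{dsigma}
d\sigma\wedge\zeta=0\ .
\end{equation}
Together with $\zeta\wedge d\zeta=0$, this shows that $I$ is integrable. Moreover, by (\ref{dZ}),
\begin{equation}\label{omega0}
\omega_0=-{\rm sgn}(\Delta)\,d(rZ)=\frac{ir}{2}\Big(|\Delta|^{-1}\sigma\wedge\bar\sigma+|\Delta|\,\zeta\wedge\bar\zeta\Big)
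\end{equation}
is a K\"ahler form. This is the K\"ahler base of the near-horizon geometry. The vector field $K=r\partial_r$ preserves $I$, and $\cL_K\omega_0=\omega_0$.

Now identify $r\sim2r$. The quotient is a compact complex surface ${\cal X}=S^1\times\cS$, on which $\omega_0/r$ is locally conformally K\"ahler. Its Lee form $-d\log r$ is not exact. A theorem of Vaisman \cite{Va} states that, on a compact complex manifold which admits a K\"ahler metric, every locally conformally K\"ahler metric has exact Lee form. So ${\cal X}$ has no K\"ahler metric. A compact complex surface with even first Betti number does have one \cite{BHPV}. Therefore $b_1({\cal X})=1+b_1(\cS)$ is odd, and $b_1(\cS)$ is even. Passing to a complex surface on $S^1\times\cS$ is also the route taken in related classification problems; see \cite{Br,GG}.

In cases (ii)--(v), $b_1$ is 1 or 3, so these cases do not occur. In case (i), with a base of genus $p$, we have $b_1=2p$ if the Euler number is non-zero and $b_1=2p+1$ if it is zero. The manifolds in case (vi) are Seifert with non-zero Euler number. This proves (I) for $\Delta\ne0$, with no condition on $W$. Such manifolds carry one of the geometries $S^3$, Nil or $\widetilde{SL}(2,\bR)$, which are the three found for $\Delta\neq0$ in the minimal theory.

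\subsection{Solutions with $\Delta=0$}

Here $dh=0$ and $dZ=h\wedge Z$, and we assume that $W\geq w>0$ on $\cS$ for a constant $w$. Let $\phi_t$ be the flow of $Z$. We first show that
\begin{equation}\label{negative}
\int_\cS h\cdot Z\,d\mu<0
\end{equation}
for every $\phi_t$-invariant probability measure $\mu$, by going through the list.

In cases (i)--(iii), and in case (iv) with an elliptic or trivial transformation, the flow preserves a smooth transverse area form. Comparing this form with $\star Z$ and using (\ref{expand}), we see that $h\cdot Z+W$ is the derivative of a function along $Z$. Its average therefore vanishes, and (\ref{negative}) follows from $W>0$.

For the remaining cases, note that by (\ref{expand}) a closed orbit $C$, whose return map has multiplier $m_C$, satisfies
\begin{equation}\label{multiplier}
\oint_Ch+\oint_CWZ=\log|m_C|\ .
\end{equation}
In case (iv) with a non-elliptic transformation, all invariant measures are supported on the closed orbits through the fixed points. If the transformation is parabolic, there is one such orbit and $m_C=1$, so $\oint_Ch<0$. Otherwise there are two, which are homologous and have reciprocal multipliers. Adding (\ref{multiplier}) for the two, we find that the common value of $\oint h$ is negative.

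In case (v), the half-lines $w=0$, $t>0$ and $w=0$, $t<0$ give closed orbits $C_\pm$ with multipliers $\lambda^{\mp1}$. These have \emph{opposite} homology classes. Adding (\ref{multiplier}) now gives
\begin{equation}
\oint_{C_+}WZ+\oint_{C_-}WZ=0\ ,
\end{equation}
which is impossible. In case (vi), $h=-dz$ for a function $z$ on $\cS$, and $\nabla\cdot(e^{2z}Z)=2We^{2z}>0$, which is also impossible. This establishes (\ref{negative}).

Next we use (\ref{negative}) to construct a smooth function $u>0$ with
\begin{equation}\label{ueq}
du=Z+uh\ .
\end{equation}
Define
\begin{equation}
A_T=\int_0^T(h\cdot Z)\circ\phi_{-t}\,dt\ ,\qquad u_T=\int_0^Te^{A_t}\,dt\ .
\end{equation}
There is a $T_0$ with $A_{T_0}<0$ everywhere, since otherwise a weak limit of averages over long orbit segments would violate (\ref{negative}). As $A_T-A_t=A_{T-t}\circ\phi_{-t}$, it follows that $A_T\le a_0-aT$ for constants $a_0$ and $a>0$. So $u_T$ converges uniformly to a positive function $u$ as $T\to\infty$.

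On the universal cover write $h=-dz$. Then $e^zZ$ is closed, say $e^zZ=dU$. We have $A_T=z\circ\phi_{-T}-z$ and $e^zu_T=U-U\circ\phi_{-T}$. Differentiating the last identity gives
\begin{equation}\label{error}
Z+u_Th-du_T=e^{A_T}\,\phi_{-T}^*Z\ .
\end{equation}
Also $\cL_ZZ=-h_\perp$, where $h_\perp=h-(h\cdot Z)Z$, so
\begin{equation}
\phi_{-T}^*Z=Z+\int_0^T\phi_{-t}^*h_\perp\,dt\ .
\end{equation}
The form $h_\perp$ is a combination of $\zeta$ and $\bar\zeta$, so (\ref{expand}) gives $|\phi_{-t}^*h_\perp|\le e^{-A_t-wt}\max|h|$. The norm of the right-hand side of (\ref{error}) is therefore at most
\begin{equation}
e^{a_0-aT}+e^{a_0}\max|h|\int_0^Te^{-a(T-t)-wt}\,dt\ ,
\end{equation}
which tends to zero. Hence $u$ is $C^1$ and satisfies (\ref{ueq}), and that equation then shows that $u$ is smooth.

Thus $Z/u=d\log u-h$ is a closed 1-form which is positive on the flow. In case (i) the fibre then has infinite order in $H_1(\cS)$, so the Euler number is zero. Case (iii) is excluded: there the flow is tangent to the tori and $H^1(\cS;\bR)$ is pulled back from the base, so the integral in (\ref{negative}) would vanish. The manifolds $T^3$ and $S^1\times S^2$ of cases (ii) and (iv) are Seifert with zero Euler number. This completes the proof of (I).

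\section{Analysis of the Exterior Region}

\subsection{Solutions with $\Delta=0$}

We keep the assumptions of Section 3.2, and show that $V$ cannot be timelike throughout any collar $0<r\le\varepsilon$.

Let $j=\nabla\psi+(2-s)\psi h+2W\psi Z$. Integrating by parts and using (\ref{ueq}), we have
\begin{equation}
\int_\cS u^{1-s}L_s\psi=(s-1)\int_\cS u^{-s}\,Z\cdot j\ .
\end{equation}
Equations (\ref{expand}) and (\ref{ueq}) give $\nabla\cdot(u^{-s}Z)=u^{-s}\big((2-s)h\cdot Z+2W-s/u\big)$. A second integration by parts therefore yields
\begin{equation}\label{key}
\int_\cS u^{1-s}L_s\psi=s(s-1)\int_\cS u^{-1-s}\,\psi\ .
\end{equation}
Taking $\psi=\psi_s$, we see that $\Lambda(s)$ has the sign of $s(s-1)$. Set
\begin{equation}
f_+=r^{3/2}\psi_{3/2}\ ,\qquad f_-=r^{1/2}\psi_{1/2}\ .
\end{equation}
By (\ref{indicial}), $Lf_+>0$ and $Lf_-<0$ on $0<r\le\varepsilon$ once $\varepsilon$ is small.

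Suppose that $V$ is timelike on this collar. Then $f$ has a fixed sign there, so $L|f|=0$. Choose $\delta>0$ such that $|f|\ge\delta f_+$ at $r=\varepsilon$. The ratio $(|f|-\delta f_+)/f_-$ is non-negative at $r=\varepsilon$ and tends to zero as $r\to0$. If it were negative somewhere, it would attain an interior minimum $-m<0$. Then
\begin{equation}
F=|f|-\delta f_++mf_-
\end{equation}
would be non-negative with an interior zero. At that point $LF\ge0$, by the form (\ref{Lf}) of $L$. But $LF=-\delta Lf_++mLf_-<0$. We conclude that
\begin{equation}
|f|\ge\delta\,r^{3/2}\psi_{3/2}
\end{equation}
on the collar. On the other hand $f=O(r^2)$, because $\Delta$ vanishes at $r=0$. This contradiction, together with (I), proves (II). Analyticity has not been used.

Something can also be said if $f$ is allowed to change sign. If $f$ has a first non-zero Taylor coefficient, $f=r^kf_k+O(r^{k+1})$, then $k\ge2$ and $L_kf_k=0$. By (\ref{key}), $f_k$ takes both signs, so hypersurfaces on which $V$ is null emanate from the horizon. For the $S^1\times S^2$ horizons of \cite{KL}, $W$ is constant, $Z=dz$, $h=-WZ$, and the sphere is round, of radius $R$ say. Then
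\begin{equation}
L_k=\big(\partial_z+(k-1)W\big)\big(\partial_z+kW\big)+\nabla^2_{S^2}\ .
\end{equation}
On a mode $e^{iqz}Y_{lm}$, the imaginary part of the eigenvalue is $(2k-1)qW$. So the kernel is trivial unless
\begin{equation}\label{resonance}
k(k-1)W^2R^2=l(l+1)
\end{equation}
for some integer $l$. Outside this countable set of values of $WR$, every analytic solution with such a horizon has $V$ null everywhere.

\subsection{Asymptotically $AdS_5$ Solutions}

Now assume that $V$ is timelike throughout the exterior, and that $W$ has no zero on the horizon. Let $J$ be the closed 2-form bilinear of Appendix A. On any hypersurface in the exterior which is transverse to $V$, the form $\omega=-{\rm sgn}(f)J$ is a K\"ahler form. This is the usual K\"ahler base \cite{GaGu,GR2}, whose construction uses only the gravitino equation.

The asymptotic condition which we impose is the following. There is a compact connected hypersurface $\Sigma$, transverse to $V$, whose boundary consists of a cross-section $\cS_a$ of each horizon component and an outer 3-sphere which is strictly pseudoconvex in the base. The base of $AdS_5$ is the Bergman ball, whose large geodesic spheres are uniformly convex. So pseudoconvexity holds whenever the base metric approaches the Bergman metric in $C^1$ at infinity. By moving $\Sigma$ along $V$, we may take it to be $v=0$ near each $\cS_a$.

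By (II), $\Delta\neq0$ on each $\cS_a$. Near $\cS_a$, equation (\ref{JOmega}) and $dJ=0$ give
\begin{equation}
J=d\Big(\int_0^rZ\,dr'\Big)\ ,
\end{equation}
where $Z$ now depends on $r'$. After the rescaling $r\to\varepsilon r$ and division by $\varepsilon$, this primitive converges smoothly to $rZ|_{r=0}$. So $\omega$ converges to $\omega_0$ and its Liouville field to $K$. For small $\varepsilon$ the hypersurface $r=\varepsilon$ is therefore of contact type, with Liouville field pointing away from the horizon. By Gray's stability theorem, its contact structure is isomorphic to $\ker Z$.

In Appendix C we show that $B_0$ can be completed at $r=0$ by a point $o_a$, giving a normal complex surface. We also show that $(\cS_a,\ker Z)$ is the convex boundary of a K\"ahler neighbourhood $N_a$ of the exceptional divisor in a good resolution of $o_a$. Remove the collars $r<\varepsilon$ from $\Sigma$, and glue in the $N_a$, with their K\"ahler forms scaled by a small constant. A similar gluing is used to constrain surface singularities in \cite{GGP}. The result is a compact symplectic manifold $M$ which is a weak filling of the outer $S^3$.

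By theorems of Gromov, Eliashberg and McDuff \cite{Gr,El,Mc}, every such filling is deformation equivalent to a blow-up of the 4-ball. In particular $H_2(M;\bZ)$ has a basis of symplectic spheres $E_i$ with
\begin{equation}
E_i\cdot E_j=-\delta_{ij}\ ,\qquad c_1\cdot E_i=1\ .
\end{equation}
Let $D$ be any non-zero effective divisor supported on the exceptional curves of $N_a$, and write $[D]=\sum_im_iE_i$. As $D$ and the $E_i$ have positive area, some $m_i\geq1$. The arithmetic genus of $D$ is then
\begin{equation}
p_a(D)=1+\tfrac12\big(D\cdot D-c_1\cdot D\big)=1-\tfrac12\sum_im_i(m_i+1)\le0\ .
\end{equation}
By Artin's criterion \cite{Ar}, this means that $o_a$ is a rational singularity or a smooth point. Its exceptional divisor is thus a tree of rational curves, and $b_1(\cS_a)=0$. So $\cS_a$ is a rational homology sphere.

Finally, suppose that $H_1(\Sigma;\bZ)=H_2(\Sigma;\bZ)=0$. Then $H_2(\Sigma,\partial\Sigma)\cong H^2(\Sigma)=0$, and the exact sequence of the pair gives $H_1(\cS_a;\bZ)=0$. By the Mayer--Vietoris sequence, $H_2(M)$ is the orthogonal sum of the lattices $H_2(N_a)$. The only rational singularity whose link is an integral homology sphere is the $E_8$ singularity \cite{Bri}. If $o_a$ were of this type, $-E_8$ would be an orthogonal summand of the diagonal lattice $H_2(M)$. This is impossible, as every non-zero orthogonal summand of a diagonal lattice contains some $E_i$, whereas $E_8$ is even. So $o_a$ is a smooth point. Then $\cS_a$ is a simply connected Seifert manifold, and hence is $S^3$. This proves (III).

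\section{Conclusions}

We have shown that the gravitino equation alone controls the topology of supersymmetric horizons in five-dimensional gauged supergravity. If the superpotential does not vanish on the horizon, the horizon section is a Seifert manifold, and its Euler number is zero exactly when $\Delta=0$. Horizons with $\Delta=0$ do occur as near-horizon geometries, but none of them bounds a region in which $V$ is timelike. There are therefore no supersymmetric black rings with timelike exterior in the STU model, in its extension \cite{LLPV} by hyperscalars, or in any other theory with non-vanishing superpotential. With global $AdS_5$ asymptotics and a timelike exterior, only rational homology spheres remain, and only $S^3$ if the exterior has no cycles.

The condition on $W$ cannot simply be dropped from (II), since the ring of \cite{ring} has $W=0$, $\Delta=0$ and a timelike exterior. In the minimal theory the exclusion of rings in \cite{GGS} needs no condition on the exterior. For general matter some such condition is unavoidable in a local argument, because of the $AdS_3\times S^2$ solutions of \cite{KL}.

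Several questions remain open. We have not excluded rings for which $f$ changes sign at the horizon, although for the horizons of \cite{KL} an analytic example would have to satisfy (\ref{resonance}). We have not excluded black lenses with two-cycles in the exterior. Nor have we determined the local horizon geometry in the presence of hypermultiplets, which will depend on the field equations. Solutions preserving only one real supercharge, and higher-derivative corrections, are outside the scope of our argument.

\appendix

\section{The Killing Spinor Equations}

In all the theories of \cite{CD,Berg}, the gravitino equation for a symplectic Majorana spinor takes the form
\begin{equation}\label{general}
{\cal D}_\mu\epsilon+\tfrac18\big(\gamma_\mu{}^{\nu\rho}-4\delta_\mu^\nu\gamma^\rho\big)T_{\nu\rho}\,\epsilon+\gamma_\mu P\epsilon=0\ ,
\end{equation}
which we write in the spinor conventions of \cite{GR2}. Here ${\cal D}$ contains the spin connection and an $SU(2)$ connection, $T$ is the graviphoton 2-form, and $P$ is an $su(2)$-valued function built from the moment maps. Let $V(\cdot,\cdot)$ be the symmetric vector bilinear. A complex supercharge $Q$, with $Q^2=0$ and $\{Q,Q^\dagger\}\sim V$, corresponds to two non-zero solutions of (\ref{general}) with
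\begin{equation}\label{pair}
V(\epsilon_1,\epsilon_1)=V(\epsilon_2,\epsilon_2)=V\ ,\qquad V(\epsilon_1,\epsilon_2)=0\ .
\end{equation}

We first reduce (\ref{general}) to a $U(1)$ form. At a point, the spinors form the quaternionic plane $\mathbb{H}^2$, with $SU(2)$ acting by unit quaternions. The bilinears $V$ and $f$ are the six components of the Hermitian matrix $\epsilon\epsilon^\dagger$, so they determine $\epsilon$ up to $SU(2)$.

By (\ref{pair}), the spinors $\cos\theta\,\epsilon_1+\sin\theta\,\epsilon_2$ all have the same $V$. They therefore have the same $f^2$ and, by continuity in $\theta$, the same $f$. Hence $\epsilon_2=n\epsilon_1$ for a unit quaternion $n$, and $|\cos\theta+n\sin\theta|=1$ shows that $n\in su(2)$. Killing spinors have no zeros, so $n$ is smooth. Comparing (\ref{general}) for $\epsilon_1$ and $\epsilon_2$ gives
\begin{equation}
({\cal D}_\mu n)\epsilon_1+\gamma_\mu[P,n]\epsilon_1=0\ .
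\end{equation}
If $[P,n]\neq0$ at some point, every $\gamma_\mu$ preserves the quaternionic line through $\epsilon_1$. This contradicts the irreducibility of the spinor representation. So $[P,n]=0$ and ${\cal D}n=0$.

We may thus write $P=-\frac16Wn$, which defines $W$. In a gauge in which $n$ is constant, the $SU(2)$ connection is $\frac12\cA n$ for a $U(1)$ connection $\cA$. Equation (\ref{general}) is then equation (2.12) of \cite{GR2}, with the replacements
\begin{equation}
X_IF^I\to T\ ,\qquad 3\chi V_IX^I\to W\ ,\qquad 3\chi V_IA^I\to\cA\ .
\end{equation}
The first derivatives of the bilinears are obtained by substituting this equation, so they involve $T$, $W$ and $\cA$ only algebraically. The identities of \cite{GR2} which follow from the gravitino equation therefore hold for arbitrary $T$, $W$, $\cA$. In particular $V$ is Killing. In the mostly plus signature of \cite{KL}, the 2-form bilinears $J=J^1$ and $\Omega=J^2+iJ^3$ satisfy $i_VJ=i_V\Omega=0$ and
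\begin{equation}\label{bilinear}
dJ=0\ ,\qquad d\Omega=-i\cA\wedge\Omega-iW\star_5\Omega\ .
\end{equation}
This is equation (21) of \cite{KL}.

In the rest of this appendix and in Appendix B, all quantities depend on $r$. Set $\bbe=dr+rh$. The Fierz identities give, pointwise and for either sign of $f$ (see \cite{Re} and equation (31) of \cite{KL}),
\begin{equation}\label{JOmega}
J=\bbe\wedge Z-f\star Z\ ,\qquad \Omega=\bbe\wedge\zeta-f\star\zeta\ .
\end{equation}
The space-time orientation is $dv\wedge dr\wedge Z^1\wedge Z^2\wedge Z^3$. The pull-back of $\star_5\Omega$ to the slice $v=0$ is $-\bbe\wedge\star\zeta=iZ\wedge\Omega$. On this slice (\ref{bilinear}) therefore becomes
\begin{equation}\label{slice}
dJ=0\ ,\qquad d\Omega=(WZ-i\cA)\wedge\Omega\ .
\end{equation}

\section{The Integrability Conditions}

We work on the slice $v=0$, in a gauge with $\cA_r=0$. Call a form horizontal if it has no $dr$ component, and let $\hat d$ be the exterior derivative along $\cS$. For a horizontal form $\alpha$,
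\begin{equation}
d\alpha=\bbe\wedge\partial_r\alpha+d_H\alpha\ ,\qquad d_H\alpha=\hat d\alpha-rh\wedge\partial_r\alpha\ .
\end{equation}
In particular $d\bbe=\bbe\wedge\kappa+\Phi$, with
\begin{equation}
\kappa=\partial_r(rh)\ ,\qquad \Phi=r\big(\hat dh-rh\wedge\partial_rh\big)\ .
\end{equation}
The horizontal part of $d^2\bbe=0$ is
\begin{equation}\label{bianchi}
d_H\Phi+\kappa\wedge\Phi=0\ .
\end{equation}

Substitute (\ref{JOmega}) into (\ref{slice}). The terms containing $\bbe$ give
\begin{equation}\label{epart}
d_HZ=\kappa\wedge Z-\partial_r(f\star Z)\ ,\qquad d_H\zeta=(\kappa+WZ-i\cA)\wedge\zeta-\partial_r(f\star\zeta)\ .
\end{equation}
At $r=0$ these are (\ref{dZ}) and (\ref{dzeta}). As $Z\wedge\star\zeta=0$, the horizontal terms give
\begin{equation}\label{hpart}
\Phi\wedge Z=d_H(f\star Z)\ ,\qquad \Phi\wedge\zeta=d_H(f\star\zeta)+if\cA\wedge\star\zeta\ .
\end{equation}
Now use (\ref{epart}) to differentiate $\star Z=Z^2\wedge Z^3$ and $\star\zeta=iZ\wedge\zeta$. The terms in $\partial_rf$ drop out, because $\star Z^j\wedge Z^k=0$ for $j\neq k$. Writing $O(f)$ for $f$ times a smooth form, we obtain
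\begin{equation}
d_H\star Z=2(\kappa+WZ)\wedge\star Z+O(f)\ ,\qquad d_H\star\zeta=(2\kappa-i\cA)\wedge\star\zeta+O(f)\ .
\end{equation}
On substituting into (\ref{hpart}), the connection cancels, and
\begin{equation}\label{Phi}
\star\Phi=d_Hf+f\big(2\kappa+2WZ+fY\big)\ .
\end{equation}
Here $Y$ is a smooth horizontal 1-form built from the $Z^i$ and $\partial_rZ^i$. It is unchanged by $r$-independent gauge transformations, so it is defined on the whole collar. For vector multiplets, (\ref{Phi}) is equation (33) of \cite{KL}. Dividing it by $r$ and setting $r=0$ gives (\ref{dh}).

We now regard $2\kappa+2WZ+fY$ as a given 1-form, and define a linear operator on functions by
\begin{equation}
L\psi=\star\,(d_H+\kappa\wedge)\star\big(d_H\psi+\psi\,(2\kappa+2WZ+fY)\big)\ .
\end{equation}
Equations (\ref{bianchi}) and (\ref{Phi}) state that $Lf=0$. We have $d_H\psi=\sum_i(X_i\psi)Z^i$, where $X_i=Z^i-r(h\cdot Z^i)\partial_r$, so $L$ has the form (\ref{Lf}).

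Finally, for a horizontal form $\alpha$ which is smooth at $r=0$,
\begin{equation}
d_H(r^s\alpha)=r^s\big(\hat d\alpha-sh\wedge\alpha+O(r)\big)\ .
\end{equation}
Together with $\kappa=h+O(r)$ and $f=O(r)$, this gives (\ref{indicial}) and (\ref{Ls}).

\section{Filling the Horizon}

Let $\Delta\ne0$, and let $B_0$, $I$, $\omega_0$, $K$ be as in Section 3.1. We construct the point $o$ and the filling $N$ which were used in Section 4.2.

\subsection{A K\"ahler Potential}

We use an averaging argument of Ornea and Verbitsky \cite{OV}. The field $IK$ is complete, since it descends to the compact surface ${\cal X}$. Let $\omega_t$ be the pull-back of $\omega_0$ by its flow. Each $\omega_t$ is K\"ahler, and $\cL_K\omega_t=\omega_t$.

If locally $\omega_t=dd^c\kappa_t$, with $d^c\kappa_t=-d\kappa_t\circ I$, then $\omega_t(K,IK)=K^2\kappa_t+(IK)^2\kappa_t$. Hence
\begin{equation}
dd^c\big(\omega_t(K,IK)\big)=\omega_t+\frac{d^2\omega_t}{dt^2}\ .
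\end{equation}
Multiplying by $\sin t$ and integrating, we find that
\begin{equation}
\rho=\int_0^\pi\omega_t(K,IK)\sin t\,dt
\end{equation}
satisfies
\begin{equation}
\rho>0\ ,\qquad K\rho=\rho\ ,\qquad dd^c\rho=\omega_0+\omega_\pi>0\ .
\end{equation}

The K\"ahler forms $\omega_0+s\omega_\pi$, $0\le s\le1$, all have $K$ as a Liouville field. They therefore define a path of contact structures on the orbit space $\cS$ of $K$, starting from $\ker Z$. By Gray's theorem, the contact-type hypersurface $\rho=1$ of $(B_0,dd^c\rho)$ is contactomorphic to $(\cS,\ker Z)$.

\subsection{The Completion}

By Section 3.1, the flow of $Z$ is of type (i) or (vi).

In case (i), $K$ and $IK$ generate a holomorphic action of $\bC$ on $B_0$. The orbit lying over a fibre $C$ of $\cS$ has stabilizer $\tau\bZ$, where
\begin{equation}
\tau=\oint_C(h-i\Delta Z)\ ,\qquad {\rm Im}\,\tau\neq0\ .
\end{equation}
By (\ref{dsigma}), $i_Zd\sigma$ is proportional to $\zeta$. So the period $\tau$ of the regular fibres is a holomorphic function on the base orbifold, away from the cone points. It is bounded near the cone points, and is therefore constant.

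Thus $\bC/\tau\bZ\cong\bC^*$ acts on $B_0$, which is the complement of the zero section in an orbifold line bundle over a compact curve. The degree of this bundle is non-zero, because the Euler number is. One end of $B_0$ is then closed by a point $o$, giving a normal affine surface \cite{Pi}.

In case (vi), $b_2({\cal X})=0$ and $\pi_1({\cal X})$ has an infinite cyclic subgroup of finite index. By a theorem of Kodaira \cite{Ko}, the universal cover of such a surface is $\bC^2\setminus\{0\}$. So $B_0=(\bC^2\setminus\{0\})/\Gamma$ with $\Gamma$ finite. By Hartogs' theorem $\Gamma$ acts on $\bC^2$, and the origin provides a normal point $o$.

A plurisubharmonic function on a punctured neighbourhood of a point of a normal surface is bounded above near that point. As $\rho\to\infty$ for $r\to\infty$, in both cases $o$ closes the end $r=0$.

\subsection{The K\"ahler Form}

Embed a small neighbourhood of $o$ in some $\bC^m$, with $o$ at the origin, and let $|x|^2$ be the restriction of the Euclidean norm squared. For small $\delta>0$, the function $\delta(1+|x|^2)$ exceeds $\rho$ near $o$, and is less than $\rho$ near the boundary of the neighbourhood. A regularized maximum of the two is strictly plurisubharmonic, and agrees with $\rho$ outside the neighbourhood.

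Let $N$ be a good resolution of $\{\rho\le1\}\cup\{o\}$. The $dd^c$ of our function pulls back to a semi-positive form on $N$, which is positive off the exceptional divisor. There is a relatively ample line bundle defined by a divisor supported on the exceptional curves. Adding a small multiple of a suitable compactly supported curvature form of this bundle gives a K\"ahler form on $N$, equal to $dd^c\rho$ near $\partial N$. So $\partial N$ is convex and contactomorphic to $(\cS,\ker Z)$.

The flow of $-K$ shrinks $N$ into arbitrarily small neighbourhoods of the exceptional divisor. Hence $N$ has the homotopy type of that divisor, and $\cS$ has the homotopy type of the link of $o$, as used in Section 4.2.

\end{document}
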